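# Finite and disconnected structure groups in $\mathcal N=2$ consistent truncations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all scalar manifolds of five-dimensional $\mathcal N=2$ supergravity that arise from a generalised $G_S$-structure with an arbitrary compact structure group, finite and disconnected groups included. There are exactly 23, nine of which are missing from the classification of Josse, Malek, Petrini and Waldram. Hypermultiplets occur precisely when $G_S$ lies in $SU(3)$ or $\mathrm{Pin}(4)$, and there are at most four. We find the linear constraints on the embedding tensor and show that every case is realised by a consistent truncation. Twenty-two occur on smooth compact backgrounds with exactly eight supercharges, and twenty-one occur with a supersymmetric AdS$_5$ vacuum. The same method gives the complete list in four dimensions, which has 50 entries.

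## 1 Introduction

A lower-dimensional supergravity is a reliable source of string or M-theory solutions when it is a consistent truncation of a ten- or eleven-dimensional theory. Exceptional generalised geometry constructs such truncations systematically. Whenever the internal manifold has a generalised $G_S$-structure with constant singlet intrinsic torsion, the $G_S$-singlet fields form a closed sector [2, 3]. The possible matter contents are therefore fixed by group theory.

Josse, Malek, Petrini and Waldram [1] used this to classify five-dimensional $\mathcal N=2$ truncations with continuous structure group. They found at most two hypermultiplets, and at most one in the presence of vector or tensor multiplets. They also concluded that the hyperscalar manifolds $SO(4,p)/SO(4)\times SO(p)$ come only from subtruncations of theories with more supersymmetry. Discrete groups, apart from a few examples, and the torsion condition were left open. Josse, Petrini and Pico [4] extended the scan to four dimensions and revisited the higher-dimensional cases. Their classification is again for continuous groups, with some discrete examples.

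In this paper we treat all closed subgroups at once. Instead of scanning subgroups, we ask what the existence of a single hypermultiplet implies. It implies an invariant three-form in six complex dimensions, and such forms have only four non-zero normal forms. This gives the following results.

* In five dimensions there are exactly 23 scalar manifolds (Table 1). Nine do not appear in [1], and they have up to four hypermultiplets. Six of these nine are represented in the table by disconnected groups of positive dimension.
* All 23 are realised. Three of the additional truncations, with 8, 4 and 2 vector multiplets, exist on smooth manifolds where no generalised structure can enlarge them.
* In four dimensions there are exactly 50 scalar manifolds.

Many individual entries are known models. They include untwisted sectors of toroidal orbifolds [5], freely acting asymmetric orbifolds [6], subsectors of maximal supergravity [7, 8] and the examples of [4]. The backgrounds of Section 4 are also built from standard ingredients. What is new is the proof that the lists are complete for every compact group, together with the existence statement for each entry.

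We classify full singlet sectors of generalised structures. We do not claim that every consistent truncation is of this kind, and we do not decide which individual gaugings can be uplifted. For that problem see [9, 10].

Section 2 expresses the matter content in terms of invariant forms. Section 3 gives the five-dimensional classification and the gaugings, Section 4 the realisations, and Section 5 the four-dimensional classification. Two appendices derive the results on hypermultiplets used throughout.

## 2 $\mathcal N=2$ matter from generalised structures

### 2.1 Singlets and scalar manifolds

Let $M$ be compact and connected, of dimension six for M-theory or five for type IIB. A generalised structure is a reduction $P$ of the generalised spin frame bundle to a closed subgroup $G=G_S\subset USp(8)$. By [2], if its intrinsic torsion is constant and $G$-invariant, then keeping all $G$-singlet fields is a consistent truncation. That argument rests on products of singlets being singlets, so $G$ need not be connected. As in [1] we omit the trombone, so the torsion lies in the $\mathbf{351}$.

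We write $R^G$ for the singlets of a representation $R$. Having $\mathcal N=2$ supersymmetry means that $\mathbf 8=V\oplus\mathbb C^2$ with

$$G\subset USp(6),\qquad V=\mathbf 6,\qquad V^G=0 .\tag{2.1}$$

Under $USp(6)\times SU(2)_R$, the vectors, compact generators and scalars decompose as

$$\begin{aligned}\mathbf{27}&=(\Lambda^2V,\mathbf 1)\oplus(V,\mathbf 2),\\ \mathbf{36}&=(S^2V,\mathbf 1)\oplus(\mathbf 1,\mathbf 3)\oplus(V,\mathbf 2),\\ \mathbf{42}&=(\Lambda^2_0V,\mathbf 1)\oplus(\Lambda^3_0V,\mathbf 2).\end{aligned}\tag{2.2}$$

Since $\Lambda^3V=\Lambda^3_0V\oplus V$, the numbers of vector/tensor multiplets and of hypermultiplets are given by

$$n_{\rm VT}+1=\dim(\Lambda^2V)^G,\qquad 2n_{\rm H}=\dim(\Lambda^3V)^G .\tag{2.3}$$

The scalar manifold is the fixed-point set of $G$ in $E_{6(6)}/USp(8)$, that is, the exponential of $\mathbf{42}^G$. The singlets in the two summands of the $\mathbf{42}$ commute, because their bracket lies in $(V,\mathbf 2)^G=0$. Hence $\mathcal M=\mathcal M_{\rm VT}\times\mathcal M_{\rm H}$. The two factors are the fixed sets in $SU^*(6)/USp(6)$ and in $F_{4(4)}/USp(6)\cdot SU(2)$.

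The second of these spaces is totally geodesic in

$$\mathcal Q=E_{6(2)}/SU(6)\cdot SU(2),$$

whose tangent space $(\Lambda^3V,\mathbf 2)$ has no further singlets. Thus $\mathcal M_{\rm H}=\mathcal Q^G$. We label $\mathcal M_{\rm H}$ by its isometry group $G_{\rm H}$, noting that $SU(2,2)$ and $SO(4,2)$ label the same space. Two structure groups are in the same *class* if they give the same $\mathcal M_{\rm VT}$ and $\mathcal M_{\rm H}$.

### 2.2 Structure groups that admit hypermultiplets

We identify a character $\chi$ of $G$ with its one-dimensional representation, and call it real if $\chi^2=1$. The following is proved in Appendices A and B. It holds for every closed $G\subset SU(6)$ with $V^G=0$, a generality we need in Section 5.

*If $n_{\rm H}>0$, exactly one of two cases occurs.*

**Case I.** *We have $V=W_1\oplus W_2$, with both summands three-dimensional and of trivial determinant. Set $h=\dim\mathrm{Hom}_G(W_1,W_2)$. Then $n_{\rm H}=h+1$, and $\mathcal M_{\rm H}$ is the c-map of a special Kähler manifold $\mathcal K(W_1,W_2)$ of complex dimension $h$.*

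* *If $W_1\not\simeq W_2$, the prepotential is quadratic and $G_{\rm H}=SU(2,h+1)$.*
* *If $W_1\simeq W_2$, the prepotential is cubic and $h=1,2,3,5$ or $9$. Correspondingly, $G_{\rm H}=G_{2(2)}$, $SO(4,3)$, $SO(4,4)$, $SO(4,6)$ or $E_{6(2)}$.*

**Case II.** *We have $V=2\chi\oplus U$, where $\chi\otimes\Lambda^2U$ contains exactly one singlet, and that singlet is non-degenerate. Then $n_{\rm H}=1$ and $G_{\rm H}=SO(4,1)$.*

In Case II the singlet identifies $\chi\otimes U$ with $\bar U$. Therefore

$$\Lambda^2V=\chi^2\oplus2\bar U\oplus\Lambda^2U,\tag{2.4}$$

and the middle term has no singlets.

## 3 Classification in five dimensions

Our main result is the following.

*The closed subgroups of $USp(6)$ with no singlet in the $\mathbf 6$ fall into exactly the 23 classes of Table 1.*

The vector/tensor manifold is determined by $n_{\rm VT}$. It is a point for $n_{\rm VT}=0$, and

$$\mathbb R^+\times\frac{SO(n_{\rm VT}-1,1)}{SO(n_{\rm VT}-1)}\qquad\text{for } n_{\rm VT}=1,2,3,4,6 .$$

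For $n_{\rm VT}=5,8,14$ it is $SL(3,\mathbb R)/SO(3)$, $SL(3,\mathbb C)/SU(3)$ and $SU^*(6)/USp(6)$ respectively.

| $n_{\rm VT}\backslash G_{\rm H}$ | none | $SO(4,1)$ | $SU(2,1)$ | $SO(4,2)$ | $G_{2(2)}$ | $SO(4,3)$ | $SO(4,4)$ |
|---|---|---|---|---|---|---|---|
| 0 | $USp(6)$ | – | $SU(3)$ | – | $SO(3)$ | – | – |
| 1 | $USp(4)\times SU(2)$ | $\mathrm{Pin}(4)$ ★ | $U(2)$ | $SU(2)\cdot\mathbb Z_4$ ★ | – | $O(2)$ ★ | – |
| 2 | $SU(2)^3$ | $\mathrm{Pin}(3)$ ★ | $U(1)^2$ | $U(1)\times\mathbb Z_2$ ★ | – | – | $\mathbb Z_2^2$ ★ |
| 3 | $SU(2)^2$ | $\mathrm{Pin}(2)$ ★ | – | – | – | – | – |
| 4 | $U(1)\times SU(2)$ | – | $U(1)$ | $\mathbb Z_4$ ★ | – | – | – |
| 5 | $SU(2)$ | – | – | – | – | – | – |
| 6 | $\mathbb Z_2\times SU(2)$ | – | – | – | – | – | – |
| 8 | $U(1)$ | – | $\mathbb Z_3$ ★ | – | – | – | – |
| 14 | $\mathbb Z_2$ | – | – | – | – | – | – |

**Table 1.** One structure group for each class. From left to right, $n_{\rm H}=0,1,1,2,2,3,4$. A star marks a class absent from [1].

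Table 1 of [1] has two further entries: the generic model with $n_{\rm VT}=5$, and the model with $(n_{\rm VT},n_{\rm H})=(3,1)$. These are described there as subtruncations. Our result shows that they are never full singlet sectors.

### 3.1 The vector and tensor multiplets

Regard $V$ as $\mathbb H^3$. The real form of $\Lambda^2V$ is the Jordan algebra $H_3(\mathbb H)$ of Hermitian matrices, and the cubic invariant is the determinant [11]. The space $\mathcal J$ of singlet vectors consists of the Hermitian matrices that commute with $G$.

Decompose $V$ into summands that are irreducible over $\mathbb H$. By Schur's lemma, a summand with multiplicity $m$ and commutant $\mathbb K$ contributes $H_m(\mathbb K)$ to $\mathcal J$. For a quaternionic line $L$ there are three possibilities:

* $\mathbb K=\mathbb R$ if $L$ is irreducible over $\mathbb C$;
* $\mathbb K=\mathbb C$ if $L=\chi\oplus\bar\chi$ with $\chi$ not real;
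* $\mathbb K=\mathbb H$ if $L=2\chi$ with $\chi$ real.

The possible decompositions of $V$ are then as follows, with $\mathbb K=\mathbb R,\mathbb C,\mathbb H$ in the last two rows.

| $V$ | $\mathcal J$ | cubic form | $n_{\rm VT}$ |
|---|---|---|---|
| irreducible | $\mathbb R$ | $x^3$ | 0 |
| irreducible plane plus a line | $\mathbb R^2$ | $x^2y$ | 1 |
| three inequivalent lines | $\mathbb R^3$ | $xyz$ | 2 |
| $2L\oplus L'$ | $H_2(\mathbb K)\oplus\mathbb R$ | $y\det X$ | 3, 4, 6 |
| $3L$ | $H_3(\mathbb K)$ | $\det X$ | 5, 8, 14 |

Let $\hat G\subset USp(6)$ be the pointwise stabiliser of $\mathcal J$. These nine groups form the first column of Table 1. Each contains $-1$, which acts as $-1$ on $\Lambda^3V$, so each has $n_{\rm H}=0$. Thus finite groups give no new vector/tensor manifolds, and it remains to find which ones can be accompanied by hypermultiplets.

### 3.2 Truncations with $G\subset SU(3)$

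In Case I we have $\Lambda^2V=\bar W_1\oplus\bar W_2\oplus(W_1\otimes W_2)$. The first two terms have no singlets, so the symplectic form lies in the third. Hence $V=W\oplus\bar W$ and $G\subset SU(3)$, with

$$n_{\rm VT}+1=\dim\mathrm{End}_G(W),\qquad h=\dim\mathrm{Hom}_G(W,\bar W).\tag{3.1}$$

We distinguish three cases according to the decomposition of $W$.

**$W$ is irreducible.** Then $n_{\rm VT}=0$. Either $h=0$, as for $SU(3)$, or $W\simeq\bar W$ and $h=1$, as for $SO(3)$. These give $G_{\rm H}=SU(2,1)$ and $G_{2(2)}$.

**$W=W'\oplus\chi$ with $W'$ irreducible.** Then $n_{\rm VT}=1$ and $\det W'=\bar\chi$. In particular, $W'\simeq\bar W'$ forces $\chi$ to be real. This leaves three possibilities.

* $\chi$ is not real, as for $U(2)$. Then $h=0$ and $G_{\rm H}=SU(2,1)$.
* $\chi$ is real and $W'\not\simeq\bar W'$, as for $SU(2)\cdot\mathbb Z_4=\{A\in U(2):\det A=\pm1\}$. Then $h=1$ and $G_{\rm H}=SO(4,2)$.
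* $W\simeq\bar W$, as for $O(2)$. Then $h=2$ and $G_{\rm H}=SO(4,3)$.

**$W=\chi_1\oplus\chi_2\oplus\chi_3$.** For distinct $i,j,k$ we have $\chi_i\chi_j=\bar\chi_k\neq1$. So $h$ is the number of real $\chi_i$, and the real ones are distinct. If two are real then so is the third.

* $h=0$ gives $G_{\rm H}=SU(2,1)$, with $n_{\rm VT}=2,4,8$ according to how many characters coincide. Examples are $U(1)^2$, the $U(1)$ with weights $(1,1,-2)$, and the centre $\mathbb Z_3$.
* $h=1$ gives $G_{\rm H}=SO(4,2)$, with $W=\psi\oplus\chi\bar\psi\oplus\chi$ and $\chi$ real. If $\psi^2\neq\chi$, as for $U(1)\times\mathbb Z_2$, then $n_{\rm VT}=2$. If $\psi^2=\chi$, then $G=\mathbb Z_4$ and $n_{\rm VT}=4$.
* $h=3$ forces $G=\mathbb Z_2^2$, with $n_{\rm VT}=2$ and $G_{\rm H}=SO(4,4)$.

Case I therefore contributes eleven classes.

### 3.3 Truncations with $G\subset\mathrm{Pin}(4)$

In Case II, by (2.4), a non-degenerate singlet in $\Lambda^2V$ requires $\chi$ to be real and $U$ to be symplectic. So $G$ acts on $U$ through $USp(4)=\mathrm{Spin}(5)$, and $\Lambda^2U=\mathbf 1\oplus\mathbf 5$. The character $\chi$ is non-trivial and appears exactly once in the $\mathbf 5$.

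Let $s$ be the number of singlets in the $\mathbf 5$. Then

$$\mathbf 5=\chi\oplus s\cdot\mathbf 1\oplus R,\qquad\det R=\chi,\qquad n_{\rm VT}=1+s.\tag{3.2}$$

The representation $R$ cannot be zero, since $\chi\neq1$. It cannot be one-dimensional, since $\chi$ would then appear twice. Hence $s\le2$.

Let $\mathrm{Pin}(n)$ denote the preimage in $\mathrm{Spin}(5)$ of $O(n)$, embedded in $SO(5)$ as $\mathrm{diag}(A,\det A,1)$. It acts on $V=U\oplus2\chi$ with $\chi=\det A$. Equation (3.2) says that $G\subset\mathrm{Pin}(4-s)$. The groups $\mathrm{Pin}(4)$, $\mathrm{Pin}(3)$ and $\mathrm{Pin}(2)$ themselves are in Case II and realise $s=0,1,2$.

Adding the three subsections gives $9+11+3=23$ classes, which proves the result.

### 3.4 Gaugings

Let $T\in\mathbf{351}^G$ be the torsion. For $v\in\mathcal J$, the generator $T(v)$ commutes with $G$. Its components $t_v\in\mathfrak g_{\rm VT}$ and $p_v\in\mathfrak g_{\rm H}$ form the embedding tensor. For the classes with hypermultiplets we claim the following.

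*The allowed $t$ are exactly those of the class without hypermultiplets that has the same $n_{\rm VT}$. Independently of $t$, every linear map $p:\mathcal J\to\mathfrak g_{\rm H}$ is allowed.*

The algebra $\mathfrak g_{\rm H}$ commutes with $\mathfrak g_{\rm VT}$. It also annihilates $\mathcal J$, because its non-compact generators map $\mathcal J$ into $(V,\mathbf 2)^G=0$. By Table 1 it is absolutely simple. The allowed pairs $(t,p)$ form a $\mathfrak g_{\rm H}$-module, which must therefore be

$$\mathcal T\oplus(\mathcal S\otimes\mathfrak g_{\rm H}),\qquad\mathcal T\subset\mathcal J^*\otimes\mathfrak g_{\rm VT},\quad\mathcal S\subset\mathcal J^* .$$

The $\mathbf{351}$ contains the $(\mathbf{15},\mathbf 3)$ of $SU^*(6)\times SU(2)_R$, which acts as an arbitrary linear map $H_3(\mathbb H)\to\mathfrak{su}(2)_R$ [1, §4.1.2]. Its singlets give all of $\mathcal J^*\otimes\mathfrak{su}(2)_R$. Since $\mathfrak{su}(2)_R\subset\mathfrak g_{\rm H}$, we get $\mathcal S=\mathcal J^*$.

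Next, $\hat G$ fixes $\mathcal J$ pointwise. It therefore fixes the non-compact generators $(\Lambda_0^2V)^G$ of $\mathfrak g_{\rm VT}$, and so all of $\mathfrak g_{\rm VT}$. Averaging $T$ over $\hat G$ thus leaves $t$ unchanged. Hence $\mathcal T$ is the image of $\mathbf{351}^{\hat G}$, which proves the claim.

The closure conditions require that $t$ defines a Leibniz algebra and that $[p_v,p_w]=p_{t_vw}$. At the algebraic level of [1], a gauging therefore consists of two pieces: a Leibniz algebra allowed in [1, §4.1], and a homomorphism from its associated Lie algebra to $\mathfrak g_{\rm H}$.

These conditions are necessary for an uplift, but need not be sufficient. For finite $G$, the structure is a Leibniz parallelisation of the covering space $P$, so the conditions of [9] apply as well.

## 4 Geometric realisations

We use one observation repeatedly. Suppose an $H$-structure has constant torsion that is invariant under a larger group $G\supset H$. Then $P\times_HG$ is a $G$-structure with constant singlet torsion. Applied to the flat frame on $T^6$, this already realises all 23 classes as ungauged theories. We now give less trivial realisations.

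### 4.1 Truncations with an AdS$_5$ vacuum

The type IIB parallelisation of $S^5$ [12] has torsion invariant under $SU(4)\times U(1)$, where $U(1)$ covers $SO(2)\subset SL(2,\mathbb R)$. This group acts on $\mathbf 8=\mathbf 4\oplus\bar{\mathbf 4}$ as $U(4)$.

Every $G\subset U(3)$ with $\mathbf 4=\mathbf 1\oplus W$ and $W^G=0$ thus gives an $\mathcal N=2$ truncation containing the round AdS$_5\times S^5$ vacuum. Its vectors are the singlets of $\mathfrak{su}(4)$, and its tensors are the singlets of $\Lambda^2\mathbf 4\oplus\Lambda^2\bar{\mathbf 4}$. Therefore

$$\mathfrak g_{\rm gauge}=\mathfrak u(W)^G,\qquad n_{\rm T}=2\dim(\Lambda^2W)^G.\tag{4.1}$$

Twenty-one classes have such a representative.

* The eleven classes of Section 3.2 lie in $SU(3)$.
* Without hypermultiplets, $n_{\rm VT}=0,1,2,4,8$ are given by $U(3)$, $U(2)\times U(1)$, $U(1)^3$, the group of matrices $\mathrm{diag}(z,z,w)$, and the central $U(1)$. The values $n_{\rm VT}=3,6,14$ are given by $SU(2)\times U(1)$, $\{\pm1_2\}\times U(1)$ and $\{\pm1_3\}$. All eight groups contain $-1$.
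* For $G_{\rm H}=SO(4,1)$, take $W=W'\oplus\chi$. Let $G$ act on $W'$ as the normaliser of a maximal torus in $U(2)$ or in $SU(2)$, and let $\chi$ be the sign of the Weyl element. In (3.2) this gives $s=0$ and $s=2$ respectively.

The classes not obtained in this way are the real magical model, with $n_{\rm VT}=5$, and the class of $\mathrm{Pin}(3)$.

### 4.2 Backgrounds with exactly eight supercharges

| theory | $M$ | $G$ | $n_{\rm VT}$ | $G_{\rm H}$ | vacuum |
|---|---|---|---|---|---|
| IIB | $S^5/\mathbb Z_3$ | $\mathbb Z_3$ | 8 | $SU(2,1)$ | AdS |
| IIB | $S^5/\mathbb Z_4$ | $\mathbb Z_2$ | 14 | none | AdS |
| IIB | $(T^4\times S^1)/\mathbb Z_4$ | $\mathbb Z_4$ | 4 | $SO(4,2)$ | Minkowski |
| IIB | $(T^4\times S^1)/\mathbb Z_6$ | $\mathbb Z_6$ | 2 | $SO(4,2)$ | Minkowski |
| M | $T^6/\mathbb Z_2^2$ | $\mathbb Z_2^2$ | 2 | $SO(4,4)$ | Minkowski |
| M | $T^6/D_8$ | $D_8$ | 1 | $SO(4,3)$ | Minkowski |
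| M | $(K3\times T^2)/\mathbb Z_2$ | $SU(2)\cdot\mathbb Z_4$ | 1 | $SO(4,2)$ | Minkowski |
| M | $K3\times$ Klein bottle | $\mathrm{Pin}(3)$ | 2 | $SO(4,1)$ | Minkowski |
| M | $(T^4\times T^2)/(\mathbb Z_3\rtimes\mathbb Z_4)$ | $\mathbb Z_3\rtimes\mathbb Z_4$ | 3 | $SO(4,1)$ | Minkowski |

**Table 2.** Smooth compact backgrounds with exactly eight supercharges.

In the AdS rows, the parallelisation of $S^5$ is equivariant and descends to a $G$-structure with the same torsion. In the Minkowski rows there is no flux and $P$ is the holonomy bundle, so the intrinsic torsion vanishes. In every row the Killing spinors are the singlets of the $\mathbf 8$. It remains to compute $V$.

**Quotients of $S^5$.** The centre of $SU(3)$ acts freely [13], and $W$ is three copies of a character of order three. By (4.1) the gauge algebra is $\mathfrak u(3)$.

For the second row, take $e^{-i\pi/4}\mathrm{diag}(-1,1,1,1)\in SU(4)$, which acts on $S^5\subset\mathbb C^3$ as multiplication by $\pm i$. Combine it with the phase $e^{-3i\pi/4}\in U(1)$, which lifts an element of order four in $SL(2,\mathbb Z)$. The product acts on the $\mathbf 4$ as $\mathrm{diag}(1,-1,-1,-1)$, so $G=\mathbb Z_2$. This is the $\mathbb Z_4$ S-fold background of [14], with the opposite lift to the fermions.

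**Mapping tori.** Let $\alpha=e^{2\pi i/N}$ with $N=4$ or $6$, and let $T^4=(\mathbb C/\mathbb Z[\alpha])^2$. Rotate $T^4$ by $\mathrm{diag}(\alpha,-\bar\alpha)$, shift the circle by $1/N$ of its length, and act with $-1\in SL(2,\mathbb Z)$. This generates a free action.

The rotation lifts to $\mathrm{Spin}(5)$ with eigenvalues $\pm i$, $-i\alpha$, $i\bar\alpha$. The duality element acts on the doublet of supersymmetry parameters with eigenvalues $\pm i$. Multiplying these gives two singlets and $W=(\alpha,-\bar\alpha,-1)$. Section 3.2 then gives the third and fourth rows.

**Calabi–Yau quotients.** There are smooth Calabi–Yau quotients of $T^6$ with $h^{1,0}=0$ and holonomy $\mathbb Z_2^2$ or the dihedral group $D_8$ of order eight [15]. In the first case $W$ is the sum of the three non-trivial characters. In the second it is the real two-dimensional representation plus its determinant. The Enriques Calabi–Yau [16] has holonomy $SU(2)\cdot\mathbb Z_4$. All three are covered by Section 3.2.

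**Non-orientable quotients.** Eleven-dimensional supergravity is invariant under a reflection accompanied by $A_3\to-A_3$, and is therefore defined on $\mathrm{Pin}^+$ manifolds [17]. On such a manifold the truncation is the invariant sector of a truncation on the orientable cover.

Consider holonomy inside $SU(2)\times\mathbb Z_2$. Here $SU(2)$ acts on $\mathbb R^4$ through its doublet $L$, and $\mathbb Z_2$ reflects a transverse coordinate $y$ with character $\chi$. The reflection acts on spinors as $\Gamma^y$, which commutes with $SU(2)$ and squares to one. It anticommutes with the other transverse gamma matrix, so its two eigenspaces are isomorphic $SU(2)$-modules. Thus

$$\mathbf 8=(L\oplus2\cdot\mathbf 1)\otimes(\mathbf 1\oplus\chi),\qquad V=L\oplus\chi L\oplus2\chi.\tag{4.2}$$

For $K3$ times the Klein bottle the holonomy is the full group, and (3.2) holds with $s=1$.

For the last row, let $\omega=e^{2\pi i/3}$ and act on $(\mathbb C/\mathbb Z[\omega])^2\times\mathbb R^2/\mathbb Z^2$ by

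$$\begin{aligned}a&:(z_1,z_2,x,y)\mapsto(\omega z_1,\bar\omega z_2,x,y+\tfrac13),\\ b&:(z_1,z_2,x,y)\mapsto(z_2,-z_1,x+\tfrac14,-y).\end{aligned}$$

These satisfy $a^3=b^4=1$ and $bab^{-1}=a^{-1}$. Every non-trivial element translates $x$ or $y$, so the action is free. The doublet $L$ is irreducible, and $\chi L\simeq L$ because the elements with $\chi=-1$ are traceless on $L$. Hence $\mathbf 5=\chi\oplus2\cdot\mathbf 1\oplus R$ with $R$ irreducible, and $s=2$.

**The remaining classes.** We now enlarge the structure groups of Table 2.

* The other four classes with $G_{\rm H}=SU(2,1)$ have representatives in $SU(3)$ containing $\mathbb Z_3$, so they occur on $S^5/\mathbb Z_3$.
* The other seven classes without hypermultiplets from Section 4.1 have representatives containing $-1$, so they occur on $S^5/\mathbb Z_4$.
* The inclusions $\mathbb Z_2^2\subset SO(3)$ and $\mathrm{Pin}(3)\subset\mathrm{Pin}(4)$ give two more.

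Altogether, every class except the real magical model occurs on a smooth compact background with exactly eight supercharges.

### 4.3 Truncations that cannot be enlarged

For each starred class, a subgroup of index two or three has additional singlets in $V$. These truncations therefore embed in more supersymmetric ones on a finite cover, in line with [1]. This need not be so on $M$ itself.

Consider the rows of Table 2 with $G=\mathbb Z_3$, $\mathbb Z_4$ and $\mathbb Z_2^2$. The pointwise stabiliser in $E_{6(6)}$ of $\mathcal J$ and $\mathfrak g_{\rm H}$ fixes an HV structure, so it lies in $USp(6)$ [1, §3.1]. It contains $G$ and has the same singlets, so it belongs to the same class. By Section 3.2, each of these three classes contains only one group up to conjugacy. The stabiliser is therefore $G$.

It follows that any generalised structure whose singlets include the given ones is, after a constant change of frame, a principal subbundle of $P$. But $P$ is a connected finite cover of $M$ and has no proper principal subbundle. No generalised structure can enlarge these three truncations. In particular, $SO(4,2)$ and $SO(4,4)$ hypermultiplet sectors occur in truncations that are maximal and have only $\mathcal N=2$ supersymmetry.

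## 5 Classification in four dimensions

In $E_{7(7)}$ generalised geometry, $\mathcal N=2$ supersymmetry requires $G\subset SU(6)$ with $V^G=0$. The scalars decompose as

$$\mathbf{70}=\Lambda^2V\oplus\Lambda^2\bar V\oplus(\Lambda^3V,\mathbf 2).$$

As before, $\mathcal M=\mathcal M_{\rm V}\times\mathcal Q^G$. Now $\mathcal M_{\rm V}$ is the fixed set in $SO^*(12)/U(6)$. It has coordinates $Z\in(\Lambda^2V)^G$ and holomorphic section proportional, term by term, to $(1,Z,Z\wedge Z,Z\wedge Z\wedge Z)$.

*There are exactly 50 classes. Twenty-three are the circle reductions of those in Table 1. The other 27 have a quadratic prepotential, with $\mathcal M_{\rm V}=SU(1,n_{\rm V})/U(n_{\rm V})$, and are listed in Table 3.*

| $n_{\rm V}$ | possible $G_{\rm H}$ |
|---|---|
| 0 | none, $SO(4,1)$, $SU(2,k)$ for $k=1,2,3,4$, $G_{2(2)}$, $SO(4,3)$, $SO(4,4)$, $SO(4,6)$, $E_{6(2)}$ |
| 1 | none, $SO(4,1)$, $SU(2,k)$ for $k=1,2,3$, $SO(4,3)$, $SO(4,4)$, $SO(4,6)$ |
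| 2 | none, $SU(2,k)$ for $k=1,2,3$ |
| 3 | none, $SU(2,1)$ |
| 4 | none |
| 5 | none |

**Table 3.** The four-dimensional classes with a quadratic prepotential.

**Cubic prepotentials.** Suppose some singlet has $Z\wedge Z\neq0$. If $Z$ has rank four, its support has trivial determinant, and hence so does the orthogonal plane. Adding the volume element of that plane gives a singlet of rank six. By polar decomposition this singlet can be taken to be unitary, so $G$ is conjugate to a subgroup of $USp(6)$. The theory is then the circle reduction of a five-dimensional one, which gives 23 classes.

From now on every singlet $Z$ is decomposable. The section reduces to $(1,Z)$, so the prepotential is quadratic.

**No hypermultiplets.** A linear space of decomposable bivectors on $\mathbb C^6$ either has a common factor or lies in $\Lambda^2\mathbb C^3$. Thus $n_{\rm V}\le5$. The group $SU(6)$ gives $n_{\rm V}=0$. For $1\le n\le5$, take all matrices $\mathrm{diag}(z,\bar z1_n,A)\in SU(6)$ with $A\in U(5-n)$. This group contains $-1$ and has $n_{\rm V}=n$. We obtain six classes.

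**Case II.** If $\chi$ is real, the first term of (2.4) is a singlet. A singlet in $\Lambda^2U$ would then give $Z\wedge Z\neq0$, so $n_{\rm V}=1$.

If $\chi$ is not real, $n_{\rm V}$ is the multiplicity of $\chi$ in $\chi\otimes\Lambda^2U$. This is a real six-dimensional representation with trivial determinant and exactly one singlet. If it contained $2\chi\oplus2\bar\chi$, its last direction would be a second singlet. Hence $n_{\rm V}\le1$.

The group $USp(4)\times U(1)$, acting on $V=\mathbf 4_{-1}\oplus2\cdot\mathbf 1_2$, gives $n_{\rm V}=0$. Its subgroup $USp(4)\times\mathbb Z_4$ gives $n_{\rm V}=1$. We obtain two classes.

**Case I.** Here $n_{\rm V}=\dim\mathrm{Hom}_G(\bar W_1,W_2)$, and $\bar W_1\not\simeq W_2$ by assumption. Replacing $W_1$ by $\bar W_1$ exchanges $n_{\rm V}$ and $h$, as in mirror symmetry.

If $W_1\simeq W_2=W$, then $W\not\simeq\bar W$ and we can read off the answer from Section 3.2. For $n_{\rm V}=0$ we have $h=1,2,3,5,9$, and for $n_{\rm V}=1$ we have $h=2,3,5$. This gives eight classes.

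If $W_1\not\simeq W_2$, all equivariant maps between them have rank at most one (Appendix B). The two representations therefore share at most one irreducible constituent. It must be a character $\chi$, occurring once in one of them and $h$ times in the other. So $h\le3$.

If $h=3$, we may take $W_2=3\chi$ and $\chi\subset W_1$, with $\chi$ of order three. Then $\bar\chi\subset W_1$ would make the last constituent of $W_1$ trivial, so $n_{\rm V}=0$. The same argument applies with $n_{\rm V}$ and $h$ exchanged. Hence either both are at most two, or $(n_{\rm V},h)$ is $(0,3)$ or $(3,0)$.

All eleven pairs occur, by the following examples and their mirrors.

| $(n_{\rm V},h)$ | $G$ | weights of $W_1$ | weights of $W_2$ |
|---|---|---|---|
| $(0,0)$ | $U(1)$ | $1,1,-2$ | $3,4,-7$ |
| $(0,1)$ | $U(1)$ | $1,2,-3$ | $1,4,-5$ |
| $(1,1)$ | $U(1)$ | $1,2,-3$ | $1,3,-4$ |
| $(0,2)$ | $U(1)$ | $1,3,-4$ | $1,1,-2$ |
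| $(1,2)$ | $U(1)$ | $1,2,-3$ | $1,1,-2$ |
| $(2,2)$ | $\mathbb Z_5$ | $1,2,2$ | $1,1,3$ |
| $(0,3)$ | $\mathbb Z_6$ | $2,1,3$ | $2,2,2$ |

The total is $23+6+2+8+11=50$. Each class is realised, ungauged, by enlarging the flat frame on $T^7$.

## 6 Conclusions

For truncations defined by generalised structures, the list of $\mathcal N=2$ scalar manifolds in five and four dimensions is now complete, with no assumption on the compact structure group. Every entry is attained, so the torsion condition removes no scalar manifold from either list.

In five dimensions, eight of the nine additional classes have an uplift with a supersymmetric AdS$_5$ vacuum. They must therefore be added to the theories exempt from the swampland proposal of [1].

Three questions remain open. We have not classified the gaugings that uplift. We do not know whether the real magical model or the $\mathrm{Pin}(3)$ class can be uplifted around a supersymmetric AdS$_5$ vacuum. Nor do we know whether the real magical model occurs on a smooth compact background with exactly eight supercharges.

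## A Invariant three-forms

Let $G\subset SU(6)$, and let $\psi\in\Lambda^3V$ be a non-zero singlet. By the classical classification of trivectors [18], $\psi$ is equivalent under $GL(6,\mathbb C)$ to one of

$$e_{123},\qquad e_{123}+e_{456},\qquad e_{124}+e_{235}+e_{316},\qquad e_1\wedge(e_{23}+e_{45}).$$

Following Hitchin [19], define $K:V^*\to\Lambda^5V\simeq V^*$ by $K(\alpha)=\iota_\alpha\psi\wedge\psi$. This map commutes with $G$, since $G$ preserves the volume form.

**First form.** The support $W_1$ of $\psi$ is invariant and has trivial determinant. The same is then true of its orthogonal complement. This is Case I.

**Second form.** The map $K$ has two opposite non-zero eigenvalues, and its eigenspaces single out the two three-planes. Both planes are invariant, so $e_{123}$ is itself a singlet. This is Case I.

**Third form.** The kernel of $K$ is $\langle e^4,e^5,e^6\rangle$, so $W_1=\langle e_1,e_2,e_3\rangle$ is invariant. Let $W_2$ be its orthogonal complement. The component of $\psi$ in $\Lambda^2W_1\otimes W_2$ is a non-degenerate invariant pairing, so $(\det W_1)^2\det W_2=1$. Together with $\det V=1$, this makes both determinants trivial. This is again Case I.

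**Fourth form.** The line $\{v:v\wedge\psi=0\}$ and the five-dimensional support of $\psi$ are invariant. Hence $V=\chi\oplus U\oplus\chi'$, and $\psi$ is a non-degenerate singlet of $\chi\otimes\Lambda^2U$. This gives $\det U=\chi^{-2}$, and therefore $\chi'=\chi$.

Suppose now that Case I does not hold, so that no non-zero singlet is decomposable. We have

$$\Lambda^3V=\Lambda^3U\oplus(\chi^2\otimes U)\oplus2(\chi\otimes\Lambda^2U).$$

All elements of the first two summands are decomposable, so these summands contain no singlets. Every two-plane in $\Lambda^2U$ contains a non-zero solution of $\omega\wedge\omega=0$, which is decomposable. Hence $\chi\otimes\Lambda^2U$ has exactly one singlet, and $n_{\rm H}=1$.

The $SU(2)$ that rotates the two copies of $\chi$ commutes with $G$. Together with $SU(2)_R$, it acts as $SO(4)$ on the tangent space of $\mathcal Q^G$. This quaternionic submanifold has negative scalar curvature, so it is $SO(4,1)/SO(4)$. This is Case II.

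## B The hypermultiplet manifold in Case I

The space $\mathcal Q$ is the c-map [20] of

$$\frac{SU(3,3)}{S(U(3)\times U(3))}=\{Z\in\mathrm{Hom}(W_1,W_2):Z^\dagger Z<1\}.$$

The holomorphic section of this special Kähler manifold is $(1,Z,\Lambda^2Z,\det Z)$, with values in $\Lambda^3(W_1\oplus W_2)$. The c-map adds two universal scalars and a real symplectic vector in the same representation.

The group $SU(3)\times SU(3)$ acts linearly on $Z$ and on this vector, and fixes the universal scalars. It fixes the origin of $\mathcal Q$, where the tangent representation is two copies of $\Lambda^3(W_1\oplus W_2)$. It is therefore the subgroup of $SU(6)$ that preserves the splitting of Case I. This is the usual description of $SU(3)\times SU(3)$ structures [21].

Taking $G$-fixed points restricts $Z$ and the symplectic vector to singlets, and leaves the form of the c-map metric unchanged. So $\mathcal Q^G$ is the c-map of

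$$\mathcal K(W_1,W_2)=\{Z\in\mathrm{Hom}_G(W_1,W_2):Z^\dagger Z<1\}.$$

An equivariant map of rank two identifies a plane in $W_1$ with a plane in $W_2$. Since both determinants are trivial, the complementary lines are then isomorphic too. Hence, if $W_1\not\simeq W_2$, every $Z$ has rank at most one. The section is then $(1,Z)$, and $\mathcal K=SU(1,h)/U(h)$ with a quadratic prepotential.

If $W_1\simeq W_2=W$, then $\mathcal K$ is the cubic model built on the Hermitian matrices that commute with $G$ on $W$. As in Section 3.1, this algebra is one of

$$\mathbb R,\qquad\mathbb R^2,\qquad\mathbb R^3,\qquad H_2(\mathbb C)\oplus\mathbb R,\qquad H_3(\mathbb C),$$

with $h=1,2,3,5,9$. The c-maps of these symmetric special Kähler manifolds are tabulated in [20], and they are the spaces listed in Section 2.2.
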